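# The environment viewed from coupled Sinaï walks: singular in dimension two, absolutely continuous in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place an independent Sinaï environment on each horizontal line of $\mathbb Z^d$, and let the walker change line at constant rate. The resulting environment is i.i.d., uniformly elliptic and symmetric in law, but neither reversible nor balanced. We decide, in every dimension and at every strength of disorder, whether the environment viewed from the particle has an absolutely continuous invariant probability. For $d=2$ it has none, so every limit point of its empirical measure is singular, as for Sinaï's walk. For $d\ge3$ it has one, and the walk is diffusive with Gaussian fluctuations.

## 1. Introduction, assumptions and main results

### 1.1 Model

Let $d\ge2$ and $D=d-1$, and write sites as $z=(x,y)\in\mathbb Z\times\mathbb Z^{D}$. We call $\mathbb Z\times\{y\}$ a *row* and $\{x\}\times\mathbb Z^D$ a *column*. An environment is a family $\omega=(a(z),b(z))_{z\in\mathbb Z^d}$ in $\Omega=([\kappa,1/\kappa]^2)^{\mathbb Z^d}$, where $0<\kappa<1$. Its law is denoted by $\mathbb P$. Given $\omega$, the walk $Z_t=(X_t,Y_t)$ has generator
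$$\mathcal Lu(z)=a(z)[u(z+e_1)-u(z)]+b(z)[u(z-e_1)-u(z)]+\sum_{i=2}^d[u(z+e_i)+u(z-e_i)-2u(z)].$$
Its jump chain $\hat Z_n$ is a uniformly elliptic nearest-neighbour random walk in random environment. The coordinate $Y$ is a simple random walk independent of $\omega$, with kernel $p_t$.

We write $P^\omega_z$ and $P_t(z,z')$ for the quenched law and kernel, $\mathbf P$ for the annealed law started at $0$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Intervals are intervals of integers. The constants $c,C$ may change from line to line.

### 1.2 Motivation: environment viewed from the particle

Let $T_z$ be the shift on $\Omega$. The process $\bar\omega_n=T_{\hat Z_n}\omega$ is a Markov chain. Denote its kernel by $R$ and its empirical measure by
$$\mathcal S_n=\frac1n\sum_{k=1}^n\delta_{\bar\omega_k}.$$
The environment's method starts from an $R$-invariant probability $\mathbb Q\ll\mathbb P$. By Kozlov (1985), for elliptic ergodic environments such a $\mathbb Q$ is unique, ergodic and equivalent to $\mathbb P$.

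For Sinaï's walk on the line there is no such measure. Comets, Loukianov and Loukianova (2022) showed that $\mathcal S_n$ converges in law to a random measure built from the infinite valley of Golosov (1984), and that the mean of this limit is invariant and singular. This raises the question whether singularity belongs to dimension one only.

For $d\ge2$ the existence of $\mathbb Q$ is a basic problem; see Drewitz and Ramírez (2013). It is known in the following cases:

- balanced environments (Lawler, 1982);
- Dirichlet environments without strong traps in $d\ge3$ (Sabot, 2013);
- walks satisfying ballisticity conditions (Bolthausen and Sznitman, 2002; Berger, Cohen and Rosenthal, 2016; Peretz, 2022).

The i.i.d. counterexamples known to me in $d\geq2$ all lack uniform ellipticity. I also recall a result of Perrel and Sabot by which a planar Dirichlet walk has no such measure if it is recurrent.

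At zero speed, Luck (1983) and Fisher (1984) predicted that two is the critical dimension. Diffusivity was proved for weak isotropic disorder in $d\ge3$ by Bricmont and Kupiainen (1991) and Sznitman and Zeitouni (2006). The closest non-perturbative work is that of Bolthausen, Sznitman and Zeitouni (2003). They treat walks that project onto a simple random walk and allow several random directions. Their method uses cut times, so the projection must have dimension at least five, and more for the central limit theorem.

### 1.3 Monotone flow and duality

All horizontal motions can be built on one trajectory of $Y$. Attach to each column two Poisson processes of rate $1/\kappa$ with uniform marks in $[0,1]$. A *particle* at $(x,Y_s)$ jumps right at a point of the first process of column $x$ if the mark is below $\kappa a(x,Y_s)$. It jumps left in the same way, using the second process and $b$. Particles may be started at any time and in any column. Each has the law of $Z$, and they never cross.

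The horizontal scale is
$$\ell(t)=\min\Big\{n\ge1:\ \mathbf P\big(\sup_{s\le t}|X_s|\ge n\big)\le\tfrac12\Big\}.$$

Let $\nabla u(z)=u(z+e_1)-u(z)$, and define the dual environment $\tilde\omega$ by $\tilde a(z)=b(z+e_1)$ and $\tilde b(z)=a(z)$. Direct computation gives
$$\nabla\mathcal Lu=\tilde{\mathcal L}^*\nabla u,\tag{1.1}$$
where $\tilde{\mathcal L}^*$ is the adjoint of the generator in $\tilde\omega$. This is a form of Siegmund duality. Put
$$\mu_t(z)=\sum_{z'}P_t(z',z),\qquad u_t(z)=E^\omega_zX_t,\qquad \nu_t=\nabla u_t .$$
By (1.1), the field $\nu_t$ in $\omega$ equals the field $\mu_t$ in $\tilde\omega$.

An *invariant field* is a field $\mu(z)=\mu(0)\circ T_z\ge0$ with $\mathbb E\mu(0)=1$ and $\mathcal L^*\mu=0$. Invariant fields correspond to invariant probabilities $\mathbb Q\ll\mathbb P$, through $d\mathbb Q/d\mathbb P\propto(a(0)+b(0)+2D)\mu(0)$.

### 1.4 Assumptions and main results

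**Assumption 1.** The variables $a(z),b(z)$, $z\in\mathbb Z^d$, are i.i.d. and not almost surely constant.

This assumption is in force throughout. Under it, $\tilde\omega$ has the same law as $\omega$, and the law of the walk is invariant under $x\mapsto-x$.

**Theorem 1.1.** *If $d=2$, no $R$-invariant probability is absolutely continuous with respect to $\mathbb P$.*

**Theorem 1.2.** *If $d\ge3$, there is an $R$-invariant probability $\mathbb Q$ equivalent to $\mathbb P$. Moreover $\mathbf EX_t^2/t\to\sigma^2\in(0,\infty)$, and the quenched law of $Z_t/\sqrt t$ converges weakly, in $\mathbb P$-probability, to the centred Gaussian law with covariance $\operatorname{diag}(\sigma^2,2,\dots,2)$.*

The disorder may be arbitrarily weak or arbitrarily strong. Theorem 1.1 assumes neither recurrence nor diffusivity of the planar walk, and proves neither. The proofs use the flow and the self-duality, so they do not cover general i.i.d. environments.

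Both proofs use the following estimates, proved in the Appendix.

**Lemma 1.3.**

*(i) For $s\ge1$ and integers $n\ge1$,*
$$\mathbf P\Big(\sup_{u\le ns/4}|X_u|\ge2n\ell(s)\Big)\le2e^{-n/8}.$$
*In particular $\sup_{u\le t}|X_u|/\ell(t)$ has exponential tails uniformly in $t\geq 1$, and $\ell(Nt)\le CN\ell(t)$ for $N,t\ge1$.*

*(ii) Let $w\ge1$ be an integer. The probability that some particle, started at any time in a column of $[-W,W]$, moves by $3w$ before time $t$ is at most $C(1+W/w)\,\mathbf P(\sup_{u\le t}|X_u|\ge w)$.*

### 1.5 Structure of the paper

Section 2 gives the consequences for the environment's method. Section 3 deduces Theorem 1.1 from three propositions, which are proved in Section 4. Section 5 deduces Theorem 1.2 from a Gaussian approximation, which is proved in Section 6.

Several tools are borrowed. The planar proof uses the $\beta$-numbers of Jones (1990) and a stopping-time decomposition of the kind common in harmonic analysis. The proof for $d\ge3$ uses the read-$k$ concentration bound of Gavinsky, Lovett, Saks and Srinivasan (2015), and resampling inequalities as in quantitative homogenization (Gloria and Otto, 2011).

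## 2. Consequences for the environment's method

**Lemma 2.1.** *If there is no invariant field, then $\mu_t(0)\to0$ and $d(\mathbb PR^n)/d\mathbb P\to0$ in probability.*

*Proof.* Let $\Pi$ be a positive, integral-preserving operator on $L^1(\mathbb P)$ that is bounded on $L^\infty$. Let $f_n$ be probability densities with $\|\Pi f_n-f_n\|_1\to0$, and suppose that they do not tend to $0$ in probability.

Along a subsequence, $f_n\wedge M$ converges weakly to some $g_M$ for every integer $M$, and $g=\sup_Mg_M$ is integrable and nonzero. The inequality $\Pi(f_n\wedge M)\le(\Pi f_n)\wedge CM$ gives $\Pi g\le g$. Since $\Pi$ preserves integrals, $\Pi g=g$.

Apply this first to $\Pi=I+\mathcal L^*/C$ with $C$ large. Then $\mu_t(0)$ is a Poisson mixture of the $\Pi^n1$, so $\|\Pi\mu_t-\mu_t\|_1\to0$.

Apply it next to the action of $R^2$ on densities. Since $R^2=cI+(1-c)R'$ with $R'$ a Markov kernel, the same estimate holds with binomial mixtures. An $R^2$-invariant density yields an $R$-invariant one by averaging over two steps. ∎

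**Corollary 2.2.**

*(i) If $d=2$, almost surely every limit point of $\mathcal S_n$ is singular with respect to $\mathbb P$. The total variation distance between $\mathbb P$ and the law of $\bar\omega_n$ tends to $1$.*

*(ii) If $d\ge3$, then $\mathcal S_n\to\mathbb Q$ almost surely.*

*Proof.* For continuous $F$, the martingale law of large numbers gives $\mathcal S_n(RF-F)\to0$ almost surely. Hence limit points of $\mathcal S_n$ are invariant.

The absolutely continuous part $\mathbb Q_a$ of an invariant probability satisfies $\mathbb Q_aR\le\mathbb Q_a$, so it is invariant. For $d=2$ it vanishes by Theorem 1.1. The second claim in (i) follows from Lemma 2.1. Part (ii) follows from Theorem 1.2, Kozlov's theorem and Birkhoff's theorem. ∎

## 3. Proof of Theorem 1.1

In Sections 3 and 4 we take $d=2$ and assume, for a contradiction, that an invariant field $\mu$ exists. It is positive by Kozlov's theorem. Constants may depend on its law.

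The argument has two halves. Absolute continuity makes the disorder square-summable over scales, which forces the walk to be superdiffusive. The same summability then forbids superdiffusivity.

**Step 1: A harmonic coordinate.** Let $\nu$ be the field $\mu$ evaluated in $\tilde\omega$. Choose $h$ with $\nabla h=\nu$, with its values on column $0$ solving $\mathcal Lh(0,y)=0$ for all $y$. By (1.1), $\mathcal Lh=0$ everywhere, and $h$ increases along rows.

By Borel–Cantelli, $\nu$ grows at most polynomially, and hence so does $h$. Thus $h(Z_t)$ is a martingale. For $\mathcal Lu=0$, the bracket of $u(Z_t)$ grows at rate $\Gamma u=\mathcal L(u^2)$.

**Step 2: Scales.** Put
$$\sigma_j=\max\Big\{\log(j+3),\ \max_{0\le i\le j}2^{-i}\ell(4^i)\Big\},\qquad\varepsilon_j=\sigma_j^{-10}.$$
Let $A_j$ be the smallest power of two that is at least $10^4\sigma_j\sqrt{\log\sigma_j}$, and let $L_j=2^jA_j$. The sequences $\sigma_j$ and $A_j$ are nondecreasing with bounded successive ratios, and $\sigma_j\le C2^j$. From now on $j$ is large.

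Apply Lemma 1.3(i) with $s=4^i$ and $n=8\cdot4^{j-i}$, where $i$ is the largest integer with $4^{j-i}\ge40\log\sigma_j$. With $X^*=\sup_{s\le2\cdot4^j}|X_s|$, this gives $\mathbf P(X^*\ge L_j/32)\le2\sigma_j^{-40}$. By Cauchy–Schwarz,
$$\mathbf E\big[(1+X^*/L_j)^2;\ X^*\ge L_j/32\big]\le C\varepsilon_j^2.\tag{3.1}$$

**Step 3: Summable quantities.** For an interval $I$ in a row, let $\nu(I)=\sum_I\nu$ and $N(I)=\nu(I)/|I|$. If $I$ has length $2^{r+1}$ and halves $I',I''$, put
$$\gamma_r=\mathbb E\frac{(N(I')-N(I''))^2}{(N(I')+N(I''))^{3/2}},\qquad\bar\gamma_r=\sum_{s\ge0}2^{-|r-s|/4}\gamma_s .$$
Concavity of the square root gives
$$\gamma_r\le C\big(\mathbb E\sqrt{N(I)}-\mathbb E\sqrt{N(I')}\big).$$
These differences telescope and $\mathbb E\sqrt N\le1$, so $\sum_r\bar\gamma_r<\infty$.

If $\zeta$ is Lipschitz and constant near $+\infty$, then
$$\|\zeta(N(I'))-\zeta(N(I''))\|_2^2+\|\zeta(N(I))-\zeta(N(I'))\|_2^2\le C_\zeta\gamma_r.\tag{3.2}$$
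Indeed, $|u\wedge M-v\wedge M|^2\le C_M(u-v)^2(u+v)^{-3/2}$ for $u,v>0$.

A *$j$-box* is a translate of $[0,L_j)\times[0,2^j)$ by a vector of $L_j\mathbb Z\times2^j\mathbb Z$. These boxes are nested. Let $U_j$ be the average of $\mu+\nu$ over a $j$-box. Then $\mathbb E\sqrt{U_j}$ is nondecreasing and bounded. Set
$$\eta_j=\bar\gamma_{\log_2L_j}+\varepsilon_j,\qquad\Sigma_{k,n}=\sum_{j=k}^n\big(\eta_j+\mathbb E\sqrt{U_{j+1}}-\mathbb E\sqrt{U_j}\big).$$

**Proposition 3.1.** *Let $L=L_j$, $\alpha=N([0,L)\times\{0\})$ and $J_y=[-L/2,3L/2)\times\{y\}$.*

*(i) For every stopping time $\theta\le4^j$ of $Y$, we have $\|E^\omega_0X_\theta\|_2^2\le CL^2\eta_j$.*

*(ii) Let $\varrho(y)=\max_{-L/2\le x\le3L/2}|h(x,y)-h(0,y)-\alpha x|$. For every $M'$ and $|y|\le2^j$,*
$$\mathbb E[\varrho(y)^2;\ \alpha\le M',\ N(J_y)\le M']\le C_{M'}L^2\eta_j .$$

**Proposition 3.2.** *We have $\|E^\omega_0X_{4^j}\|_2^2\ge c\,4^j/\sigma_j$.*

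**Proposition 3.3.** *For $k$ large and $n\ge k$, we have $\ell(4^{n-5})\le C2^n\big(A_k+A_n\sqrt{\Sigma_{k,n}}\big)$.*

**Step 4: Conclusion.** Propositions 3.1(i) and 3.2 give
$$\eta_j\ge\frac{c}{\sigma_j^3\log\sigma_j}.$$
Since $\sigma_j\to\infty$, it follows that $\varepsilon_j\le\eta_j/2$ for large $j$. Hence $\sum\eta_j<\infty$, and therefore $\sum\sigma_j^{-4}<\infty$. As $\sigma_j$ is nondecreasing, $\sigma_j^4/j\to\infty$. So the term $\log(j+3)$ in the definition of $\sigma_j$ is eventually inactive.

Apply Proposition 3.3 at every scale between $k$ and $n$, and use $\sigma_n\le C\sigma_{n-5}$. For some $C_1\geq1$ and all large $k\le n$,
$$\sigma_n\le C_1\Big(\sigma_k\sqrt{\log\sigma_k}+\sigma_n\sqrt{\Sigma_{k,n}\log\sigma_n}\Big).$$
Take $k_1$ large, and let $k_{i+1}$ be the first $n$ with $\sigma_n\ge2C_1\sigma_{k_i}\sqrt{\log\sigma_{k_i}}$. The last display gives
$$\Sigma_{k_i,k_{i+1}}\ge c/\log\sigma_{k_{i+1}}.$$
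Successive ratios of $\sigma$ are bounded, so
$$\log\sigma_{k_{i+1}}\le\log\sigma_{k_i}+\tfrac12\log\log\sigma_{k_i}+C.$$
Hence $\log\sigma_{k_i}\le Ci\log i$ for $i\ge2$, and $\sum_i\Sigma_{k_i,k_{i+1}}=\infty$. But this sum counts each term of a convergent series at most twice, which is a contradiction. ∎

## 4. Auxiliary results for the proof of Theorem 1.1

### 4.1 Proof of Proposition 3.1

For an interval $I=[x,x')$ in a row, put
$$\beta(I)=|I|^{-1}\max_{x\le x''\le x'}\big|\nu([x,x''))-N(I)(x''-x)\big| .$$
Lemma 7.1 shows that, for $|I|=2^r$,
$$\mathbb E[\beta(I)^2;\ N(I)\le M]\le C_M\bar\gamma_r.\tag{4.1}$$

Write $L=2^r$, $t=4^j$ and $\eta=\eta_j$. Let $X^x$ be the particle started from $(x,0)$ at time $0$, and set
$$\mathcal E_x=\Big\{\sup_{s\le t}|X^x_s-x|<L/8\Big\},\qquad\hat m(x)=E^\omega[X^x_\theta-x],\qquad m(x)=E^\omega[X^x_\theta-x;\ \mathcal E_x].$$
By (3.1), $\|\hat m(x)-m(x)\|_2\le CL\varepsilon_j$. The variables $m(iL)$, $i\in\mathbb Z$, depend on disjoint sets of columns, so they are i.i.d. They are centred by symmetry. Put $\delta=\|m(0)\|_2/L$.

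Fix $M\ge4$. Let $\phi(s)=(M-s)_+^2$ and $\Phi(I)=|I|\phi(N(I))$, with $\Phi(\emptyset)=0$. By convexity, $\Phi$ is subadditive on adjacent intervals. Let $I_s=[X^0_s,X^L_s)\times\{Y_s\}$.

**Step 1: $\mathbf E\Phi(I_\theta)\le\mathbb E\Phi(I_0)+CL\eta$.** The complement of $\mathcal E_0\cap\mathcal E_L$ contributes at most $CL\varepsilon_j$, by (3.1).

On $\mathcal E_0\cap\mathcal E_L$, cut $I_\theta$ at $L/2$, and use stationarity to translate the right piece by $-L$. Since $Y_\theta$ is independent of $\omega$, the contribution of this event is at most
$$\mathbb E\max_{|q|\le L/4}\big[\Phi([-L/2,q))+\Phi([q,L/2))\big].$$
We bound the excess of this maximum over $\Phi(J)$, where $J=[-L/2,L/2)$.

If $N(J)\le4M$, the excess is at most $8L\beta(J)^2$, because $\phi''\le2$. Its mean is at most $CL\eta$, by (4.1).

If $N(J)>4M$, the excess is at most $M^2L$, and it vanishes unless an outer quarter of $J$ has average below $3M$. By (3.2) with $\zeta(s)=s\wedge4M$, this has probability at most $C\eta$.

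**Step 2: Convexity.** Put $\zeta(s)=\phi(s)-s\phi'(s)=(M^2-s^2)_+$, and
$$\mathcal D(I)=\Phi(I)-\zeta(\alpha)|I|-\phi'(\alpha)\nu(I).$$
This is a nonnegative convex function of $(|I|,\nu(I))$, and it vanishes at $I_0$. It equals $|I|(N(I)-\alpha)^2$ when $N(I)\le M$ and $\alpha\le M$.

By optional stopping, $E^\omega\nu(I_\theta)=\nu(I_0)$. Also $E^\omega|I_\theta|=L+\hat m(L)-\hat m(0)$. Hence
$$\mathbf E\mathcal D(I_\theta)=\mathbf E\Phi(I_\theta)-\mathbb E\Phi(I_0)-\mathbb E\big[\zeta(\alpha)(\hat m(L)-\hat m(0))\big].$$
With $\alpha'=N([-L,0)\times\{0\})$, stationarity gives
$$\mathbb E[\zeta(\alpha)(m(L)-m(0))]=\mathbb E[(\zeta(\alpha')-\zeta(\alpha))\,m(0)].$$
Step 1 and (3.2) now yield
$$\mathbf E\mathcal D(I_\theta)\le CL(\eta+\delta\sqrt\eta).\tag{4.2}$$

**Step 3: Proof of (i).** Let $\Delta_i=(m((i+1)L)-m(iL))/L$, so that $|\Delta_i|\le1/4$ and $\mathbb E\Delta_i^2=2\delta^2$. Let $\hat\Delta=(\hat m(L)-\hat m(0))/L$.

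If $\alpha\in[\frac12,2]$ and $|\hat\Delta|\le\frac12$, Jensen's inequality gives
$$E^\omega\mathcal D(I_\theta)\ge L\,\frac{\alpha^2\hat\Delta^2}{1+\hat\Delta}\ge \frac{L\hat\Delta^2}6.$$
If $|\hat\Delta|>\frac12$, then $|\Delta_0|\le|\hat\Delta-\Delta_0|$. Let $w$ be a Lipschitz function supported in $[\frac12,2]$, with $0\le w\le w(1)=1$. The two cases and (4.2) give
$$\mathbb E[\Delta_0^2w(\alpha)]\le C(\eta+\delta\sqrt\eta).\tag{4.3}$$

To remove the weight $w$, put
$$F_n=2^{-n}\sum_{0\le i<2^n}(\Delta_i^2-2\delta^2),\qquad c_n=\mathbb E\big[F_n\,w\big(N([0,2^nL)\times\{0\})\big)\big].$$
The $\Delta_i$ are bounded and $1$-dependent, so $\|F_n\|_2\le C2^{-n/2}\delta$ and $c_n\to0$. Writing $F_{n+1}$ as the average of its two halves and using (3.2) gives
$$|c_{n+1}-c_n|\le C2^{-n/2}\delta\sqrt{\gamma_{r+n}}.$$
Summing over $n$, we get $|c_0|\le C\delta\sqrt\eta$.

By the ergodic theorem, $\mathbb Ew(\alpha)\ge\frac12$ for large $j$. Hence, by (4.3),
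$$\delta^2\le2\delta^2\,\mathbb Ew(\alpha)=\mathbb E[\Delta_0^2w(\alpha)]-c_0\le C(\eta+\delta\sqrt\eta).$$
So $\delta^2\le C\eta$. This proves (i), and (4.2) becomes $\mathbf E\mathcal D(I_\theta)\le CL\eta$.

**Step 4: Proof of (ii).** Take $M\ge\max(3M',4)$. Let $\theta$ be the minimum of $t$ and the hitting time of row $y$. The event $\{Y_\theta=y\}$ is independent of $\omega$ and has probability at least $c$.

Suppose that $\mathcal E_0\cap\mathcal E_L\cap\{Y_\theta=y\}$ occurs and that $\alpha,N(J_y)\le M'$. Then $I_\theta\subset J_y$ and $|I_\theta|\ge3L/4$. Hence $N(I_\theta)\le M$ and $|N(I_\theta)-N(J_y)|\le6\beta(J_y)$. It follows that
$$(N(J_y)-\alpha)^2\le C\mathcal D(I_\theta)/L+C\beta(J_y)^2 .$$
Take expectations, and use (3.1), (4.1) and the bound $\varrho(y)\le4L\beta(J_y)+2L|N(J_y)-\alpha|$. ∎

### 4.2 Proof of Proposition 3.2

We first show that for each $\epsilon>0$ there is $c>0$ with
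$$\sup_s\mathbb P(\mu_s(0)<c)\le\epsilon.\tag{4.4}$$
By invariance,
$$\mu(0)\le M\mu_s(0)+\sum_z(\mu(z)-M)_+P_s(z,0).$$
The last sum has mean $\mathbb E(\mu(0)-M)_+$, which is small for large $M$. Since $\mu(0)>0$, (4.4) follows. By duality it holds for $\nu_s$ as well.

Let $t=4^j$. Replace $a(z)$ by an independent copy $a'(z)$, and mark the resulting quantities with primes. Duhamel's formula reads
$$u'_t(0)-u_t(0)=(a'(z)-a(z))\int_0^tP_s(0,z)\,\nu'_{t-s}(z)\,ds .$$
Let $\mathcal B$ be the centred rectangle with half-sides $C_2\sigma_j2^j$ and $C_22^j$. Multiply the last display by $(a'(z)-a(z))/2$, take expectations, translate by $-z$ and sum over $z\in\mathcal B$. This gives
$$\sum_{z\in\mathcal B}\operatorname{Cov}(u_t(0),a(z))=\frac12\int_0^t\mathbb E\big[(a'(0)-a(0))^2\,\mu_s^{\mathcal B}\,\nu'_{t-s}(0)\big]ds,$$
where $\mu_s^{\mathcal B}=\sum_{z\in\mathcal B}P_s(-z,0)$.

We have $\mathbb E(\mu_s(0)-\mu^{\mathcal B}_s)=\mathbf P(Z_s\notin\mathcal B)$. By Lemma 1.3, this is uniformly small when $C_2$ is large. By (4.4) and Assumption 1, the three factors in the expectation are then simultaneously at least $c$ with probability at least $c$.

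The sum of covariances is therefore at least $ct$. Bessel's inequality and Cauchy–Schwarz give
$$\|u_t(0)\|_2^2\ge ct^2/|\mathcal B|\ge ct/\sigma_j.\qquad∎$$

### 4.3 Good boxes

Let $c_1=\inf_j\mathbf P(Y_{4^j}\ge3\cdot2^j)>0$. By time $4^j$, the walk $Y$ hits any given row within distance $3\cdot2^j$ with probability at least $c_1$.

Write $L=L_j$, $H=2^j$, $t=4^j$ and $B=[0,L)\times[0,H)$. The definitions below extend to all $j$-boxes by translation. The *neighbours* of $B$ are the fifteen $j$-boxes in $B^*=[-2L,3L)\times[-H,2H)$, including $B$ itself. Put
$$q(B)=\max_{z\in[-2L,3L]\times[-H,2H]}P^\omega_z\Big(\sup_{s\le t}|X_s-X_0|\ge L/8\Big).$$
A box is *fast* if $q(B)>c_1/4$, and *heavy* if the average of $\mu+\nu$ on it exceeds $8$. It is *good* if it is not fast and has no heavy neighbour.

We have
$$\mathbb Eq(B)\le C\varepsilon_j.\tag{4.5}$$
To see this, run $Y$ from row $0$. If it hits the row of the maximizing site before time $t$, start a particle at that site. With quenched probability at least $c_1q(B)$, this particle exists and moves by $L/8$ before time $2t$. Now apply Lemma 1.3(ii) with $w=L/32$, and (3.1).

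**Lemma 4.1.** *Let $B$ be good.*

*(a) We have $\nu([-3L/2,5L/2)\times\{y\})\le CL$ for $-H\le y\le2H$.*

*(b) For some slope $\psi_B$, the function $h-\psi_By$ has oscillation at most $CL$ on $[-3L/2,5L/2]\times[-H,2H]$.*

*(c) We have $\sum_B\mu\,\Gamma(h-\psi_By)\le CA_j^2|B|$.*

*Proof.* (a) Some row $y'$ of $B^*$ satisfies $\nu([-2L,3L)\times\{y'\})\le40L$. Start particles at the two ends of this interval, and stop at time $t$ or on hitting row $y$. With probability at least $c_1/2$, row $y$ is hit and neither particle has moved by $L/8$. The $\nu$-mass between the particles is a nonnegative martingale, and (a) follows.

(b) Let $\psi_B$ be the slope of the chord of $h(0,\cdot)$ between rows $-H$ and $2H$, and let $g$ be $h(0,\cdot)$ minus this chord. Start at $(0,y)$. Stop at time $t$, on reaching one of these two rows, or on moving horizontally by $L/8$, whichever comes first. Optional stopping and (a) give
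$$\max|g|\le(1-c_1/2)\max|g|+CL.$$
Together with (a), this proves (b).

(c) Let $\tau$ be the exit time of $O=(-L,2L)\times(-H,2H)$, and let $\pi(z)$ be the probability of hitting $B$ before $\tau$, starting from $z$. By (b),
$$E_z^\omega\int_0^\tau(\mathbf 1_B\,\Gamma(h-\psi_By))(Z_s)\,ds\le CL^2\pi(z).$$
From any site of $B$ we have $\tau\ge t/16$ with probability at least $\frac12$. Hence $E^\omega_z\tau\ge t\pi(z)/32$.

On $O$, the field $\mu$ is the Green potential of its nonnegative inflow from outside $O$. Integrating the two bounds against this inflow gives
$$\sum_B\mu\,\Gamma(h-\psi_By)\le CL^2t^{-1}\mu(O)\le CA_j^2|B|.\qquad∎$$

**Lemma 4.2.** *For $0\le x<L$, each of the quantities*
$$h(x,0)-2h(x,H/2)+h(x,H)\qquad\text{and}\qquad h(x,H)-h(x,0)-h(0,H)+h(0,0),$$
*multiplied by $\mathbf 1_{\{B\text{ good}\}}$, has $L^2$ norm at most $CL\sqrt{\eta_j}$.*

*Proof.* The second quantity is at most $\varrho(0)+\varrho(H)$ in absolute value. So Proposition 3.1(ii) and Lemma 4.1(a) apply to it.

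For the first, let $g$ be $h(x,\cdot)$ minus its chord between rows $0$ and $H$. When $B$ is good, $|g|\le CL$ on $[0,H]$. Start at $(x,y)$, and let $\theta$ be the minimum of $t$ and the hitting time of the rows $0$ and $H$. Stop at $\theta$, or earlier if $X$ has moved by $L/8$. When $B$ is good, optional stopping gives
$$\big|g(y)-E[g(Y_\theta)]\big|\le|\alpha m|+E[\varrho(Y_\theta)]+CLq(B).$$
Here $\alpha$, $m=m(0)$ and $\varrho$ are the quantities of Section 4.1 recentred at $(x,y)$, and $E$ averages over $Y$ only. By Lemma 4.1(a), the row averages appearing in Proposition 3.1(ii) are bounded.

Put $\mathcal N=\max_{0\le y\le H}\|g(y)\mathbf 1_{\{B\text{ good}\}}\|_2$. With probability at least $c_1$, $Y_\theta$ is $0$ or $H$, where $g$ vanishes. Proposition 3.1 and (4.5) therefore give
$$\mathcal N\le(1-c_1)\mathcal N+CL\sqrt{\eta_j}.$$
The first quantity equals $-2g(H/2)$, so the lemma follows. ∎

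### 4.4 Proof of Proposition 3.3

Let $B_0=[0,L_n)\times[0,2^n)$ and $W=A_k+A_n\sqrt{\Sigma_{k,n}}$. Let $\mathcal G$ be the event that $B_0$ is not fast and that $\mu+\nu$ has average at most $4$ on each of its neighbours. By (4.5) and the ergodic theorem, $\mathbb P(\mathcal G)\to1$ as $n\to\infty$.

**Step 1: A stopping partition.** On $\mathcal G$, start from $B_0$. Subdivide a box into the boxes of the next lower level whenever its level exceeds $k$ and all those boxes are good. This produces a partition of $B_0$ into good boxes. Let $j(z)$ be the level of the box containing $z$. We claim that
$$\mathbb E\big[\#\{z\in B_0:j(z)>k\};\ \mathcal G\big]\le C\Sigma_{k,n}|B_0|.\tag{4.6}$$

A box of the partition with level above $k$ has a child, of comparable size, that is fast or has a heavy neighbour. Fast children are controlled by (4.5). The other children are covered by the sets $B^*$, with $B$ ranging over the maximal heavy boxes in $B_0^*$ of level between $k$ and $n$. So it suffices to bound the area of these heavy boxes.

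Take a uniform point of a neighbour of $B_0$. The averages $U_n,U_{n-1},\dots,U_k$ over the boxes containing it form a martingale. Hence
$$\frac{(\sqrt{U_j}-\sqrt{U_n})^2}{2\sqrt{U_n}}=\sqrt{U_n}-\sqrt{U_j}+\frac{U_j-U_n}{2\sqrt{U_n}}$$
is a nonnegative submartingale as $j$ decreases. Its final mean is $\mathbb E\sqrt{U_n}-\mathbb E\sqrt{U_k}$, and it is at least $c$ when $U_n\le4$ and $U_j>8$. Doob's inequality proves (4.6).

**Step 2: An energy bound.** For $z=(x,y)$, let $\psi_j(z)$ be the slope of the chord of $h(x,\cdot)$ over the dyadic interval of length $2^j$ containing $y$. Put
$$\psi=\psi_n(0,0),\qquad u=h-\psi y,\qquad e(z)=A_{j(z)}^2+(\psi_{j(z)}(z)-\psi)^2 .$$

For fixed $x$ and $\omega$, the $\psi_j$ form a dyadic martingale in $y$, and $j(z)$ is a stopping time for it. The increment $\psi_{j-1}-\psi_j$ is $\pm2^{-j}$ times the second difference in Lemma 4.2. It is used before stopping only inside good $j$-boxes. The difference $\psi_n(z)-\psi$ is controlled by the second quantity in that lemma. Orthogonality of martingale increments and (4.6) therefore give
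$$\mathbb E\Big[\sum_{B_0}e;\ \mathcal G\Big]\le CW^2|B_0|.\tag{4.7}$$

On a box $B$ of the partition with level $j$, we have $|\psi_B-\psi_j(z)|\le CA_j$ and $\mu(B)\le8|B|$. Lemma 4.1(c) thus gives
$$\sum_{B_0}\mu\,\Gamma u\le C\sum_{B_0}e.\tag{4.8}$$
By Lemma 4.1(b), the oscillation of $u$ along a column of such a box is at most $C2^j\sqrt{e(z)}$. Summing along the column and using Cauchy–Schwarz, for $0\le x<L_n$,
$$\Big(\operatorname*{osc}_{0\le y\le2^n}u(x,y)\Big)^2\le C2^n\sum_{0\le y<2^n}e(x,y).\tag{4.9}$$

**Step 3: Confinement.** Let $r=\lceil C_32^nW\rceil$ with $C_3$ large, and let $T=4^{n-5}$. We show that $\ell(T)\le r$. This is clear if $r\ge L_n/4$, so assume $r<L_n/4$.

Start the walk at $z_0=(x_0,y_0)$, chosen uniformly in $[L_n/4,3L_n/4)\times[2^n/4,3\cdot2^n/4)$ and independently of $\omega$. Fix $c_2>0$ with $\mathbb P(\mu(0)<c_2)\le1/20$. For $k$ and $C_3$ large, each of the following events has probability at most $1/20$.

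1. The event $\mathcal G$ fails.
2. We have $\mu(z_0)<c_2$.
3. The coordinate $Y$ moves by $2^n/4$ before time $T$. This is bounded by Doob's inequality.
4. One of the intervals $[x_0-r,x_0)$ and $[x_0,x_0+r)$ in row $y_0$ has $\nu$-mass below $r/2$. This is bounded by the ergodic theorem.
5. The event $\mathcal G$ holds, and $u$ oscillates by more than $r/8$ in $B_0$ along one of the columns $x_0\pm r$. This is bounded by (4.7) and (4.9).
6. The event $\mathcal G$ holds, $\mu(z_0)\ge c_2$, and $|u(Z_s)-u(z_0)|\ge r/4$ at some time $s\le T$ before the walk leaves $B_0$.

For the last event, the starting measure is at most $4\mu/(c_2|B_0|)$, and by invariance so is the law of the walk at all later times. Doob's inequality, (4.7) and (4.8) bound its probability by $CTW^2/r^2$.

Outside these six events the walk cannot reach the columns $x_0\pm r$ by time $T$. Indeed, at the first such visit it would still be in $B_0$, with $|u(Z_s)-u(z_0)|\ge r/2-r/8$. By stationarity, $\mathbf P(\sup_{s\le T}|X_s|\ge r)\le6/20$, so $\ell(T)\le r$. ∎

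## 5. Proof of Theorem 1.2

From now on $d\ge3$. Write
$$v(t)=\mathbf EX_t^2,\qquad\Lambda=\log t,\qquad K=(\log\Lambda)^2.$$
For positive quantities, $r_t\preceq s_t$ means that for every $\epsilon>0$ we have $r_t\le\Lambda^\epsilon s_t$ for all large $t$. A quantity is *negligible* if it is $\preceq\Lambda^{-\alpha}$ for every $\alpha$. Thus $K\preceq1$, and $e^{-cK}$ is negligible.

Let
$$F_t(x,x';y)=P^\omega_{(x,0)}(X_t\ge x'\mid Y_t=y).$$
This increases in $x$ and decreases in $x'$. We compare the corresponding law of $(X_t-x)/\ell(t)$ with other laws, always taking the maximum over $|x|\le\ell(t)$:

- $\mathsf L_t(y)$ is its Lévy distance to its own $\mathbb P$-average;
- $\mathsf K_t(y)$ is its Kolmogorov distance to the same average;
- $\mathsf G_t(y)$ is its Kolmogorov distance to $\mathcal N(0,v(t)/\ell(t)^2)$.

For such an error $\mathsf E$, we write $\mathsf E\preceq\Lambda^{-\alpha}$ if
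$$\sum_yp_t(y)\|\mathsf E_t(y)\|_p\preceq\Lambda^{-\alpha}\qquad\text{for every }p<\infty .$$

**Proposition 5.1.** *The error $\mathsf G$ is negligible, and $v(it)=iv(t)(1+O(\Lambda^{-2}))$ for $i=2,3$. Moreover $v(t)\asymp\ell(t)^2$.*

**Step 1: Diffusivity.** The function $f(t)=v(t)/t$ is continuous and positive. By Proposition 5.1, $f(2^kt)$ converges locally uniformly to a positive continuous function. This limit is invariant under $t\mapsto2t$ and $t\mapsto3t$, hence constant. So $v(t)/t\to\sigma^2\in(0,\infty)$. Since $\mathsf G$ is negligible, the quenched central limit theorem follows from the one for $Y$.

**Step 2: A recursion for the density.** Put
$$\mathcal H_T(L)=\mathbb E\Big(L^{-1}\sum_{0\le x<L}\nu_T(x,0)\Big)^{1/2}\le1.$$
For large $L$ and $t=t_L=L^2(\log L)^4$, we claim that
$$\mathcal H_{T+t}(L)\ge\mathcal H_T(2L)-C(\log L)^{-2}\qquad\text{for all }T\geq0.\tag{5.1}$$

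Since $u_{T+t}=P_tu_T$, summation by parts gives
$$\sum_{0\le x<L}\nu_{T+t}(x,0)=\sum_yp_t(y)\sum_{x'}\nu_T(x'-1,y)\,[F_t(L,x';y)-F_t(0,x';y)].$$
Every term is nonnegative. Keep only those with $|x'|\le K\ell(t)$ and $\mathsf G_t(y)\le\Lambda^{-10}$. For them the bracket is at least $Lk(x')-2\Lambda^{-10}$, where
$$k(x')=L^{-1}\mathbf P\big(x'-L\le\mathcal N(0,v(t))<x'\big).$$

The vector $k$ has total mass $1$ and total variation $O(t^{-1/2})$. Replace it by its minimum on each interval of $2L\mathbb Z+[0,2L)$ that lies inside the window, and by $0$ elsewhere. This removes a mass of at most $C(\log L)^{-2}$.

Now take square roots and use Jensen's inequality over rows and intervals. Recall that $\mathbb E\nu_T=1$. By Cauchy–Schwarz, the discarded rows cost at most
$$\sum_yp_t(y)\,\mathbb P(\mathsf G_t(y)>\Lambda^{-10})^{1/2},$$
which is negligible. The term $2\Lambda^{-10}$ costs at most $C(\Lambda^{-10}K\ell(t)/L)^{1/2}\preceq\Lambda^{-4}$. This proves (5.1).

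**Step 3: Conclusion.** Fix a large power of two $L_0$, and put $T_J=\sum_{j\le J}t_{2^jL_0}$. Since $\mathcal H_0=1$, iterating (5.1) gives $\mathcal H_{T_J}(L_0)\ge\frac12$ for all $J$.

Hence $\nu_t(0)$ does not tend to $0$ in probability. By duality, neither does $\mu_t(0)$. Lemma 2.1 provides an invariant field, and Kozlov's theorem shows that the corresponding $\mathbb Q$ is equivalent to $\mathbb P$. ∎

## 6. Proof of Proposition 5.1

Three remarks will be used repeatedly.

- **(R1)** The maximum of $\Lambda^{O(1)}$ translates of an error has the same order as the error, because all moments are available.
- **(R2)** If an event has negligible annealed probability, its quenched probability given the vertical endpoint is a negligible error. This follows from Jensen's inequality.
- **(R3)** Consider a time interval of length $s=t\Lambda^{O(1)}$. Outside an event of negligible probability, $Y$ moves by less than $K\sqrt s$, and every particle started within $\Lambda^{O(1)}\ell(s)$ of column $0$ moves by less than $K\ell(s)$. This follows from Lemma 1.3.

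### 6.1 Polynomial growth of the horizontal scale

**Lemma 6.1.** *There is $\chi>0$ such that $\ell(s)\le C(s/t)^\chi\ell(t)$ for $1\le s\le t$. For large $t$ we have $\mathbf P(X_t\ge c\ell(t))\ge c$, and hence $v(t)\asymp\ell(t)^2$.*

*Proof.* Given $Y$, particle positions increase with $a$ and with the right clocks, and decrease with $b$ and with the left clocks. By Harris' inequality, events stating that particles go far to the right are positively correlated given $Y$. For disjoint time intervals, their conditional probabilities depend on independent increments of $Y$. In particular,
$$\mathbf P(X_{s+s'}\ge w+w')\ge\mathbf P(X_s\ge w)\,\mathbf P(X_{s'}\ge w').\tag{6.1}$$

Let $w(t)$ be the largest integer $w$ such that $\mathbf P(X_s\ge w)\ge1/10$ for some $s\le t$. We claim that for each $\delta>0$ there is $C_\delta$ such that, for $t,w\ge1$,
$$\mathbf P(X_s\ge w)\ge\delta\ \text{ for some }s\le t\quad\Longrightarrow\quad w(C_\delta t)\ge2w.\tag{6.2}$$

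Put $t_i=iMt$ for $1\le i\le m$, and $T=(m+1)Mt$. Suppose that $w(T)<2w$. Let $E_i$ be the event that the particle started from column $-2w$ at time $t_i$ is in a column $\ge4w$ at time $t_i+6s$. By (6.1), $\pi:=\mathbf P(E_i)\ge\delta^6$.

By symmetry, each of the following two events has probability at least $0.9$: that $X_{t_i}\ge-2w$, and that the particle started from $4w$ at time $t_i+6s$ is in a column $\geq2w$ at time $T$. Harris' inequality gives
$$\mathbf P(E_i,\ X_T\ge2w)\ge0.81\,\pi.$$

Given $Y$, the events $E_i$ and $E_{i'}$ are independent if $Y$ visits disjoint sets of rows in the two time intervals. The probability of this tends to $1$ as $M\to\infty$, uniformly in $t$. So for $m$ and $M$ large depending on $\delta$, the sum $N=\sum_i\mathbf 1_{E_i}$ satisfies $\mathbf EN^2\le4m^2\pi^2$. Cauchy–Schwarz then gives $0.81\le2\sqrt{0.1}$, which is false. This proves (6.2).

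It follows that, for some $\chi>0$, $w(Nt)\ge cN^{2\chi}w(t)>0$ for all $N\geq1$ and large $t$. Also $w(t)\le C\ell(t)$.

To compare in the other direction, cut $[0,t]$ into $n$ equal parts. Bound the positions at the cut times by (6.2) with $\delta=1/(10n)$, and the motion in between by Lemma 1.3. This gives
$$\ell(t)\le w(C_nt)+C(\log n)\,\ell(t/n).\tag{6.3}$$

Call a dyadic time $t$ a *record* if it maximizes $\ell(s)s^{-\chi}$ over dyadic $s\in[1,t]$. There are infinitely many records, since $\ell(t)\ge ct^{2\chi}$. At a large record, (6.3) with a fixed large dyadic $n$ gives $\ell(t)\le2w(Ct)$. Hence $\ell(Nt)\ge cN^{2\chi}\ell(t)$ for large $N$.

Successive records therefore have bounded ratios. This proves the first assertion, and also $\ell(t)\le Cw(t)$ for large $t$. Finally, (6.1) with $w'=0$ gives $\mathbf P(X_t\ge w(t))\ge1/20$. ∎

### 6.2 A first self-averaging estimate

**Lemma 6.2.** *We have $\mathsf L\preceq\Lambda^{-\alpha_0}$, where $\alpha_0=\min(\chi,1/8)$.*

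*Proof.* Let $s=t/\Lambda$ and $w=\lceil K\ell(s)\rceil$. Then $c\ell(t)/\Lambda\le w\preceq\Lambda^{-\chi}\ell(t)$.

The endpoints $y$ with $p_t(y)<t^{-D/2}\Lambda^{-1/4}$ have total mass $\preceq\Lambda^{-1/4}$, and we discard them. For any other endpoint, the first half of the bridge from $0$ to $y$ has density at most $C\Lambda^{1/4}$ with respect to the free walk.

Since $D\ge2$, the free walk visits a given row $y'$ during $[s,t/2]$ with probability at most
$$\int_s^tp_u(y')\,du\Big/\int_0^{t/2}p_u(0)\,du\le C\,\frac{\log\Lambda}\Lambda .$$
Using time reversal for the second half, the bridge visits any given row during $[s,t-s]$ with probability at most $\Lambda^{-1/2}$.

Let $G(x,x')$ be the quenched probability, given $Y_t=y$, that the particle started from column $x$ at time $s$ is in a column $\ge x'$ at time $t-s$. By Lemma 7.2, outside an event of negligible probability,
$$|G-\mathbb EG|\le\Lambda^{-1/8}$$
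at all points of $w\mathbb Z^2$ within distance $4K\ell(t)$ of the origin.

By monotonicity, (R2) and (R3), there is a negligible error $r$ such that, for $|x|\le\ell(t)$ and $|x'|\le2K\ell(t)$,
$$G(x-w,x'+w)-r\le F_t(x,x';y)\le G(x+w,x'-w)+r.$$
The same inequalities hold after averaging over $\omega$. For larger $|x'|$, both $F_t$ and its mean are within a negligible error of $0$ or $1$. Rounding to the grid $w\mathbb Z^2$ proves the lemma. ∎

### 6.3 Gaussian approximation

**Lemma 6.3.** *Suppose that $\mathsf L\preceq\Lambda^{-\alpha}$. Then $\mathsf G,\mathsf K\preceq\Lambda^{-\alpha/8}$, and*
$$v(it)=iv(t)\big(1+O(\Lambda^{-\alpha/9})\big)\qquad\text{for integers }1\le i\le\Lambda^{\alpha/5}.$$

*Proof.* Let $\Lambda^{\alpha/4}\le n\le\Lambda^{\alpha/2}$, and condition on $Y_t,Y_{2t},\dots,Y_{nt}$. Given $\omega$, the positions $X_{it}$ then form a Markov chain with kernels of the form $F_t$.

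Let $\xi_i$ be independent variables with the corresponding $\mathbb P$-averaged step laws. They are centred by symmetry. Let $\mathsf L_i$ be the Lévy error of step $i$, maximized over starting columns within $CKn\ell(t)$ of $0$.

While the chain stays in this window, quantile coupling makes its $i$-th step at most $\xi_i+\mathsf L_i\ell(t)$, except with probability $\mathsf L_i$. A second coupling gives the reverse bound. By (R3), leaving the window has negligible probability.

Let $v_i$ and $m_i$ be the variance and the third absolute moment of $\xi_i$. By the Berry–Esseen theorem, the Kolmogorov distance from $\sum\xi_i$ to $\mathcal N(0,nv(t))$ is at most
$$C\frac{\sum m_i}{(nv(t))^{3/2}}+C\Big|\frac{\sum v_i}{nv(t)}-1\Big| .$$
The vertical increments are i.i.d. By Lemmas 1.3 and 6.1, the mean of this bound is therefore $O(n^{-1/2})$.

Now average over the intermediate vertical positions, using Minkowski's inequality and (R1). The Kolmogorov error of $F_{nt}$ with respect to $\mathcal N(0,nv(t))$ is
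$$\preceq n^{-1/2}+n\Lambda^{-\alpha}\preceq\Lambda^{-\alpha/8}.$$

The annealed law of $X_{nt}$ satisfies the same bound. It has exponential tails and is nondegenerate on the scale $\ell(nt)$, by Lemmas 1.3 and 6.1. Hence $nv(t)\asymp\ell(nt)^2$. Integrating the tails up to $K\ell(nt)$ then gives
$$|v(nt)/(nv(t))-1|\preceq\Lambda^{-\alpha/8}.$$
This proves the bound on $\mathsf G$, and $\mathsf K\le\mathsf G+\mathbb E\mathsf G$. For the last assertion, compare both $t$ and $it$ with $t/n_0$, where $n_0=2\lceil\Lambda^{\alpha/4}\rceil$. ∎

Put $\alpha_1=\alpha_0/8$. By Lemmas 6.2 and 6.3, $\mathsf G,\mathsf K\preceq\Lambda^{-\alpha_1}$.

**Lemma 6.4.** *For every $\alpha$ there is $\alpha'$ such that*
$$\sum_y\ \max_{|I|\le\Lambda^{-\alpha'}\ell(t)}\mathbf P(X_t\in I,\ Y_t=y)\preceq\Lambda^{-\alpha},$$
*where the maximum is over intervals $I$.*

*Proof.* Fix $m$ and put $t_j=t\Lambda^{-j}$. Split the end of $[0,t]$ into consecutive blocks of lengths $t_1,\dots,t_m$. Let $I_m=I$ have length at most $\ell(t_{m+1})$, and let $I_{j-1}$ be the $K\ell(t_j)$-neighbourhood of $I_j$. By Lemma 6.1, $|I_j|\preceq\Lambda^{-\chi}\ell(t_j)$.

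Outside a negligible event that does not depend on $I$, the event $X_t\in I$ forces the walk to go from $I_{j-1}$ to $I_j$ during block $j$, for every $j$. Given the vertical positions at the ends of the blocks, the quenched probability of this is at most
$$\prod_{j=1}^m\big(C|I_j|/\ell(t_j)+2\mathsf G_j\big),$$
where $\mathsf G_j$ is the Gaussian error of block $j$, maximized over starting columns in $I_{j-1}$.

Hölder's inequality and the independence of the vertical increments bound the sum in the lemma by a quantity $\preceq\Lambda^{-m\alpha_1}$. Since $\ell(t_{m+1})\ge c\Lambda^{-m-1}\ell(t)$, it suffices to take $m$ large. ∎

### 6.4 Improving the estimate

**Lemma 6.5.** *There is $c_*>0$ such that, for every $\alpha>0$, the bound $\mathsf K\preceq\Lambda^{-\alpha}$ implies $\mathsf K\preceq\Lambda^{-\alpha-c_*/4}$.*

*Proof.* Let $T=nt$ with $n\asymp\Lambda^{c_*}$, where $c_*<\alpha_0/5$ is small. By Lemma 6.3, $v(it)\asymp i\ell(t)^2$ for $i\le n$. For fixed $x'$ and $y$, consider
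$$f=P_0^\omega(X_T\ge x',\ Y_T=y).$$

Tile a region of horizontal size $CKn\ell(t)$ and vertical size $CK\sqrt T$ by boxes $B$ of horizontal side $\lceil K\ell(t)\rceil$ and vertical sides $\lceil K\sqrt t\rceil$. There are $\preceq n^d$ boxes. Treat the exterior as one more block. A superscript $B$ means that the environment in $B$ has been resampled. For $p\ge2$, Burkholder's and Minkowski's inequalities give
$$\|f-\mathbb Ef\|_p\le C_p\Big(\sum_B\|f-f^B\|_p^2\Big)^{1/2}.\tag{6.4}$$
By (R2) and (R3), the contribution of the exterior is negligible after summation over $y$.

For a box $B$, use the identity
$$P_t^n-(P_t^B)^n=\sum_{i=0}^{n-1}P_t^i\,(P_t-P_t^B)\,(P^B_t)^{n-1-i}.$$
Let $B^+$ be the concentric box seven times as large. By (R3), up to negligible errors, block $i$ contributes only when it starts and ends in $B^+$.

Condition on $Y_{it}$, $Y_{(i+1)t}$ and $Y_T$. The last factor in the identity then produces a monotone function of the horizontal position. Summation by parts bounds the $i$-th term by the product of three factors:

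1. the probability that $X_{it}$ lies in the horizontal side of $B^+$;
2. the sum of the errors $\mathsf K$ of block $i$ in the two environments, maximized over that side;
3. the increase of the monotone function across that side.

The first factor is at most the mass of an interval of length $CK\ell(t)$ under $\mathcal N(0,v(it))$, plus twice an error $\mathsf G$. The same holds for the third factor, with $\mathcal N(0,v((n-1-i)t))$. When the time is zero, the Gaussian law is a point mass and there is no error.

*Terms containing an error $\mathsf G$.* Sum them over $y$, $i$ and $B$, using Hölder's inequality and the independence of the three vertical increments. The total is $\preceq n^{d+1}\Lambda^{-\alpha_1-\alpha}$. For small $c_*$ this is at most $n^{-1}\Lambda^{-\alpha}$.

*Remaining terms with $i\le n/2$.* The third factor is $\preceq n^{-1/2}$, and the last vertical kernel is at most $CT^{-D/2}$. The second factor, averaged over its vertical increment, has norm $\preceq\Lambda^{-\alpha}$. What remains is the mass of $B^+$ under $\mathcal N(0,v(it))\otimes p_{it}$. These masses are $\preceq(i+1)^{-d/2}$ and have bounded sum over $B$. Their $\ell^2$ norm in $B$ is therefore $\preceq(i+1)^{-d/4}$.

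*Remaining terms with $i>n/2$.* The same argument applies with the first and third factors exchanged, and with $n-i$ in place of $i+1$.

Since $d\ge3$, the remaining terms contribute to (6.4) at most
$$\preceq T^{-D/2}\Lambda^{-\alpha}n^{-1/2}\sum_{i\le n}(i+1)^{-3/4}\preceq T^{-D/2}\Lambda^{-\alpha}n^{-1/4}.$$
Sum over $|y|\le K\sqrt T$; the other endpoints have negligible mass. All bounds are uniform in $x'$, so by stationarity
$$\sum_yp_T(y)\sup_{x,x'}\big\|F_T(x,x';y)-\mathbb EF_T(x,x';y)\big\|_p\preceq\Lambda^{-\alpha}n^{-1/4}.$$

It remains to move the supremum inside the norm. Take a grid of mesh $\Lambda^{-\alpha'}\ell(T)$ within distance $2K\ell(T)$ of the origin. It has $\Lambda^{O(1)}$ points, so taking $p$ large bounds the maximum over the grid. Between grid points, use the monotonicity of $F_T$ in both variables and Lemma 6.4, with $\alpha'$ large. Outside the grid, use (R2) and (R3). ∎

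Iterating Lemma 6.5 shows that $\mathsf K$ is negligible, and hence so is $\mathsf L\le\mathsf K$. Lemma 6.3 with $\alpha$ arbitrarily large, together with Lemma 6.1, proves Proposition 5.1. ∎

## 7. Appendix

**Proof of Lemma 1.3.** (i) Put $w=\ell(s)$, and let $\tau_i$ be the hitting time of column $2iw$. At time $\tau_i$, start an auxiliary particle in column $(2i+1)w$. Until it has moved by $w$, it reads only columns that the walk had not visited by time $\tau_i$.

Given the past, with probability at least $\frac12$ it does not move by $w$ within time $s$. It then blocks the walk, so that $\tau_{i+1}-\tau_i>s$. Hoeffding's inequality gives $\mathbf P(\tau_n\le ns/4)\le e^{-n/8}$. The left side is symmetric.

(ii) At time $0$, start particles from the points of $w\mathbb Z\cap[-W-2w,W+2w]$. If none of them moves by $w$ before time $t$, every other particle in question is trapped between two of them and moves by less than $3w$. ∎

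The next lemma is a version of Jones' square-function estimate for monotone functions.

**Lemma 7.1.** *Inequality (4.1) holds.*

*Proof.* For an interval $J$ with halves $J',J''$, put
$$\mathsf d(J)=\tfrac12|\nu(J')-\nu(J'')|,\qquad\mathsf g(J)=\frac{(N(J')-N(J''))^2}{(N(J')+N(J''))^{3/2}} .$$
Suppose that $N(I)\le M$. Fix a site of $I$, and let $I=I_0\supset\dots\supset I_r$ be the dyadic subintervals containing it. At this site, the chords of $h$ over $I_n$ and $I_{n+1}$ differ by at most $\mathsf d(I_n)$, and the chord over $I_r$ equals $h$.

Let $n_*$ be the first $n$ with $N(I_n)>2^{n/4}M$, if there is one. By monotonicity, $h$ differs from its chord over $I_{n_*}$ by at most $\nu(I_{n_*})$. The choice of $n_*$ gives
$$\mathsf d(I_{n_*-1})\ge(1-2^{-1/4})\,\nu(I_{n_*}).$$

In either case, the distance from $h$ to its chord over $I$ is at most $C\sum_n\mathsf d(I_n)$, where the sum runs over those $n<r$ with $N(I_n)\le2^{n/4}M$. For such $n$,
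$$\mathsf d(I_n)^2\le C_M4^{-n}2^{3n/8}|I|^2\sum_J\mathsf g(J),$$
where $J$ ranges over the $2^n$ subintervals of generation $n$. The last sum has mean $2^n\gamma_{r-n-1}$. Cauchy–Schwarz with weights $2^{n/4}$ gives
$$\mathbb E[\beta(I)^2;\ N(I)\le M]\le C_M\sum_{n<r}2^{-3n/8}\gamma_{r-n-1}\le C_M\bar\gamma_r.\qquad∎$$

The last lemma is the read-$k$ bound of Gavinsky, Lovett, Saks and Srinivasan, in the form used above.

**Lemma 7.2.** *Let $\xi$ be independent of $\omega$. Suppose that $F(\omega,\xi)\in[0,1]$ depends on $\omega$ only through a set of rows $\mathcal R(\xi)$, and that each row belongs to $\mathcal R(\xi)$ with probability at most $\rho$. Then $f=E_\xi F$ satisfies*
$$\mathbb P(|f-\mathbb Ef|\ge\lambda)\le2e^{-2\lambda^2/\rho}.$$

*Proof.* Condition $\mathbb P$ on $\{f-\mathbb Ef\ge\lambda\}$. The conditioned law has relative entropy $\mathsf h=-\log\mathbb P(f-\mathbb Ef\ge\lambda)$.

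Enumerate the rows and write $\mathsf h=\sum_y\mathsf h_y$ by the chain rule. Since the rows are independent under $\mathbb P$, convexity bounds the relative entropy of the restriction to $\mathcal R$ by $\sum_{y\in\mathcal R}\mathsf h_y$. The mean of this bound over $\xi$ is at most $\rho\mathsf h$.

Pinsker's and Jensen's inequalities give $\lambda\le\sqrt{\rho\mathsf h/2}$. The lower tail is treated in the same way. ∎
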